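# Wyner's Common Information with Entanglement: Exact Rates for Gaussian and Doubly Symmetric Binary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyner's common information is the least rate of common randomness from which two separate processors can generate a dependent pair. If the processors may share a quantum state instead, the least rate is the regularized entanglement of purification of the source, a limit over blocks of unbounded length. This paper evaluates that rate for every nonsingular Gaussian source and for the doubly symmetric binary source. For a Gaussian pair with correlation $1/\cosh u$ it equals $u\coth u-\log(2\sinh u)$, which lies strictly between the mutual information and Wyner's common information. For $N$ jointly Gaussian variables the entire rate region is found. The Gaussian converse rests on a new inequality that bounds the entanglement of any state by an integral of classical posterior covariances. For both families, compressing independent copies of the state with amplitudes $\sqrt{p(x,y)}$ is optimal. We also show that copy-by-copy generation is not optimal in general: the entanglement of purification is not additive for a classical source on five letters.

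## I. Introduction

Let $X$ and $Y$ be dependent random variables with joint mass function or density $p(x,y)$. Two processors that cannot communicate are to produce an i.i.d. sequence with this law, one supplying the $X$ part and the other the $Y$ part. Wyner [1] showed for finite alphabets that the least rate of common randomness they need is

$$C(X,Y)=\inf_{X-W-Y} I(X,Y;W).\tag{1}$$

Xu, Liu and Chen [2] extended (1) to several variables and to continuous alphabets, and gave it a meaning in lossy source coding. By an estimation argument they also proved that a Gaussian pair with correlation $\rho\ge0$ has

$$C(X,Y)=\tfrac12\log\frac{1+\rho}{1-\rho}.\tag{2}$$

The variant in which the target law must be met exactly was studied by Yu and Tan [4], and recently by Yu for Gaussian and finite sources [5], [6].

These results all take the common cause of $X$ and $Y$ to be a classical random variable. The processors could instead measure two halves of a quantum state. We write $C_Q(X,Y)$ for the least rate in that case and call it the *quantum common information*. It is also the amortized quantum communication complexity of sampling $p$ [8], [10].

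Terhal, Horodecki, Leung and DiVincenzo [7] identified this rate as the regularization of the entanglement of purification $E_P$. Evaluating it requires control of arbitrary states and measurements on arbitrarily long blocks. The standard bounds are $I\le C_Q\le C$ and $C_Q\le E_P$. The dimension needed to generate one copy exactly is the positive semidefinite rank [9], which does not determine the asymptotic rate. Additivity of $E_P$ is known for special quantum states, such as those supported on the symmetric or antisymmetric subspace [11]. To our knowledge $C_Q$ has not been determined for either basic example of the classical theory, the doubly symmetric binary source (DSBS) and the Gaussian pair.

We prove the following.

1. For a DSBS with crossover probability $a$, $C_Q=h\big(\tfrac12-\sqrt{a(1-a)}\big)$ (Theorem 3).
2. For jointly Gaussian vectors with canonical correlations $\rho_j$, $C_Q=\sum_j g(\rho_j)$, where $g(1/\cosh u)=u\coth u-\log(2\sinh u)$ (Theorem 4). The rate region for $N$ processors follows (Corollary 1).
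3. There is a source on $5\times5$ letters with $C_Q<E_P$ (Theorem 5). The regularization therefore cannot be dropped, even for classical sources.

The converse in [2] conditions on the common variable $W$, and here there is no such variable. We instead let both processors observe their own outputs through Gaussian noise, and follow the loss of entanglement as the noise decreases. This device is related to the I-MMSE formula [17], to stochastic localization [18], and to the quantum de Bruijn identity [19]. The new step is a lower bound on the loss in terms of the classical posterior covariance alone, and this bound is tight for Gaussian sources.

The binary converse uses Heinävaara's proof [13] of Hanner's inequality for Schatten norms. It is close in spirit to the norm compression inequalities of King [15] and Audenaert [16].

The third result follows the strategy of Chen and Winter [12], who gave numerical evidence that $E_P$ is not additive for Werner states. We claim no priority for non-additivity on general quantum states, which is under active study. Our contribution there is a classical example with a short analytic proof.

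Section II collects the known results that we use. Section III defines $C_Q$ and gives the coding theorems. Section IV states two lower bounds on entanglement, and Section V applies them. Section VI concludes, and the longer proofs are in the Appendix.

*Notation:* Logarithms are natural, $h$ is the binary entropy function, and $\|\cdot\|_q$ is the Schatten $q$-norm. For a nonzero matrix or Hilbert–Schmidt operator $K$, let $S(K)=-\sum_j\lambda_j\log\lambda_j$, where the $\lambda_j$ are the squared singular values of $K/\|K\|_2$. A POVM is a positive-operator-valued measure with total mass $I$. We write $p^n$ for the $n$-fold product of $p$.

## II. Existing Results

### A. Wyner's result

In the classical problem the processors receive a uniform index with $e^{nR}$ values and use private randomness. For finite alphabets the threshold is (1), whether the error is measured by normalized divergence [1] or by total variation [3]. Achievability follows from the soft covering lemma.

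**Lemma 1** ([1], [3]). *Let $p=\sum_wP(w)p_w$ on finite alphabets, and let $R>I(X,Y;W)$. Draw $\lceil e^{nR}\rceil$ codewords $w^n$ independently from $P^n$. Then the expected total variation distance between $p^n$ and the uniform mixture of the laws $\prod_ip_{w_i}$ tends to zero.*

For the DSBS with crossover probability $a=2a_1(1-a_1)$, Wyner found $C=\log2+h(a)-2h(a_1)$.

### B. Estimation in Gaussian noise

**Lemma 2** ([17]). *Let $\xi$ be a random vector with finite second moment, and let $Z_t=\sqrt t\,\xi+N$ with $N$ standard Gaussian and independent of $\xi$. Then $I(\xi;Z_t)$ is concave in $t$, with derivative $\frac12\mathbb E|\xi-\mathbb E[\xi|Z_t]|^2$.*

### C. Hanner's inequality for matrices

The following inequality was proved for $q\ge4$ by Ball, Carlen and Lieb [14]. We need it near $q=2$, where it is due to Heinävaara. He showed that the real span of two matrices, with the Schatten $q$-norm, embeds isometrically in $L_q$.

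**Lemma 3** ([13]). *For complex square matrices $A,B$ of the same size and every $q\ge2$,*

$$\|A+B\|_q^q+\|A-B\|_q^q\le(\|A\|_q+\|B\|_q)^q+\big|\|A\|_q-\|B\|_q\big|^q .$$

## III. The Quantum Common Information

### A. Definition

**Definition 1.** A *generator of dimension $M$* consists of a matrix $K\in\mathbb C^{M\times M}$ with $\|K\|_2=1$ and two POVMs $E,F$ on $\mathbb C^M$. Its output law is

$$Q(\mathcal A\times\mathcal B)=\operatorname{tr}\big(K^*E(\mathcal A)KF(\mathcal B)\big).$$

A rate $R$ is *achievable* if there are generators of dimensions $M_n\le e^{nR}$ whose output laws $Q_n$ on $\mathcal X^n\times\mathcal Y^n$ satisfy $\|Q_n-p^n\|_{\rm TV}\to0$. The infimum of the achievable rates is $C_Q(X,Y)$.

Here the processors share the state $\sum_{j,l}K_{jl}|j\rangle|l\rangle$ and measure $E$ and $F^{\mathsf T}$. The entanglement entropy of this state is $S(K)\le\log M$. Wyner's generators are those with $K=I/\sqrt M$ and diagonal POVMs.

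Mixed states give nothing more. The purifying system can be handed to the second processor, and the Schmidt rank is then still at most $M$. Interaction also gives nothing more, since exchanging $m$ qubits from a product state produces Schmidt rank at most $2^m$ [8].

For finite output alphabets, a generator defines the block matrix

$$\mathbf K=[\mathbf K_{xy}],\qquad \mathbf K_{xy}=E_x^{1/2}KF_y^{1/2}.\tag{3}$$

It has the same nonzero singular values as $K$, and $\|\mathbf K_{xy}\|_2^2=Q(x,y)$. Conversely, every block matrix of unit norm defines a generator, in which the processors measure the block indices. Put

$$E_P(p)=\inf\big\{S(\mathbf K):\ \|\mathbf K_{xy}\|_2^2=p(x,y)\ \text{for all }x,y\big\}.$$

This is the entanglement of purification [7] of the state $\sum p(x,y)|xy\rangle\langle xy|$. Indeed, every purification gives such a block matrix, and every such block matrix becomes a purification once $x$ and $y$ are copied into local registers.

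### B. Coding theorems

Regard $\sqrt{p(x,y)}$ as the kernel of a Hilbert–Schmidt operator, denoted $\sqrt p$. In the next proposition, part (a) is Schumacher compression [20], part (b) is from [7], and part (c) is from [12]. Appendix A gives short proofs for our formulation.

**Proposition 1.**

*(a) For any mass function or density, $C_Q(X,Y)\le S(\sqrt p)$.*

*(b) For finite alphabets, $C_Q(X,Y)=\lim_n\frac1nE_P(p^n)$.*

*(c) For finite alphabets and any finite mixture $p=\sum_wP(w)p_w$,*

$$C_Q(X,Y)\le I(X,Y;W)+\sum_wP(w)E_P(p_w).$$

## IV. Two Lower Bounds on Entanglement

Both bounds hold for every generator, in every dimension, and involve only its output law.

### A. A bound from posterior covariances

For $|\gamma|\le v$ define

$$\Theta(\gamma,v)=\int_0^\infty\frac{\gamma^2}{v+|\gamma|\cosh z}\,dz,\qquad \Theta(0,v)=0.$$

The integrand is convex in $(|\gamma|,v)$ and nondecreasing in $|\gamma|$, so $\Theta$ is convex. The substitution $w=e^z$ gives

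$$\int_0^\infty\frac{dz}{\cosh u+\cosh z}=\frac{u}{\sinh u},\tag{4}$$

where the right side is read as $1$ at $u=0$. Hence $\Theta(\gamma,v)=|\gamma|\,u/\sinh u$ when $\cosh u=v/|\gamma|$. In particular $\Theta$ is continuous and $0\le\Theta\le|\gamma|$.

**Theorem 1.** *Let a generator with matrix $K$ produce $(X,Y)$ in a finite subset of $\mathbb R^k\times\mathbb R^k$. Let $Z_t=\sqrt t\,(X,Y)+N$, with $N$ an independent standard Gaussian vector in $\mathbb R^{2k}$, and put*

$$\gamma_i(t)=\mathbb E\operatorname{Cov}(X_i,Y_i|Z_t),\qquad v_i(t)=\tfrac12\mathbb E\big[\operatorname{Var}(X_i|Z_t)+\operatorname{Var}(Y_i|Z_t)\big].$$

*Then*

$$S(K)\ \ge\ \sum_{i=1}^k\int_0^\infty\Theta\big(\gamma_i(t),v_i(t)\big)\,dt.\tag{5}$$

*Proof.* See Appendix B. ∎

The right side of (5) is a sum over coordinates, although the state and the measurements may couple all coordinates. This is what removes the regularization.

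### B. A bound from parities

For $0\le a\le1$ let $e(a)=h\big(\frac12-\sqrt{a(1-a)}\big)$.

**Theorem 2.** *Let a generator with matrix $K$ produce $X^n,Y^n\in\{0,1\}^n$, and let $\bar a=\frac1n\sum_i\Pr(X_i\ne Y_i)$. Then*

$$S(K)\ \ge\ H(X^n,Y^n)-n\big[\log2+h(\bar a)\big]+n\,e(\bar a).\tag{6}$$

*Proof.* See Appendix C. ∎

## V. Binary and Gaussian Sources

### A. Binary random variables

**Theorem 3.** *Let $X$ be a uniform bit and let $Y=X\oplus U$, where $U\sim\mathrm{Bern}(a)$ is independent of $X$. Then for every $n$,*

$$C_Q(X,Y)=\tfrac1nE_P(p^n)=h\Big(\tfrac12-\sqrt{a(1-a)}\Big).$$

*Proof.* The squared singular values of $\sqrt p$ are $\frac12\pm\sqrt{a(1-a)}$. Taking tensor powers gives $E_P(p^n)\le n\,e(a)$.

If the output law is $p^n$, then $\bar a=a$ and $H(X^n,Y^n)=n[\log2+h(a)]$. Theorem 2 then gives $E_P(p^n)\ge n\,e(a)$. Proposition 1(b) completes the proof. ∎

At $a=0.1$, for example, $I\approx0.368$, $C_Q\approx0.500$ and $C\approx0.605$ nats.

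### B. Gaussian random variables

Put $g(0)=0$. For $0<\rho<1$ and $u=\operatorname{arcosh}(1/\rho)$, put

$$g(\rho)=u\coth u-\log(2\sinh u)=\int_u^\infty\frac{z}{\sinh^2z}\,dz.\tag{7}$$

**Theorem 4.** *Let $X$ and $Y$ be jointly Gaussian vectors with nonsingular joint covariance matrix and canonical correlations $\rho_1,\dots,\rho_d$. Then*

$$C_Q(X,Y)=S(\sqrt p)=\sum_{j=1}^dg(\rho_j).$$

*In particular, a scalar pair with correlation $\rho$ has $C_Q(X,Y)=g(|\rho|)$.*

*Proof.* See Appendix D. ∎

Now suppose that $N$ processors share a state on $\mathbb C^{M_1}\otimes\dots\otimes\mathbb C^{M_N}$, with $M_j\le e^{nR_j}$. Processor $j$ measures its own factor to produce $X_j^n$. The rate region is the closure of the set of tuples $(R_1,\dots,R_N)$ for which the total variation error can be made to vanish.

**Corollary 1.** *Let $(X_1,\dots,X_N)$ be Gaussian with covariance matrix $\Sigma\succ0$. The rate region consists of the tuples satisfying*

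$$R_j\ge g(r_j),\qquad r_j^2=1-\frac1{\Sigma_{jj}(\Sigma^{-1})_{jj}},\qquad j=1,\dots,N.$$

*Proof.* The number $r_j$ is the canonical correlation between $X_j$ and the remaining variables. Merge all processors other than $j$. The resulting generator has dimension at most $M_j$, so Theorem 4 gives $R_j\ge g(r_j)$.

For achievability, take $n$ copies of the state with wave function $\sqrt{p(x_1,\dots,x_N)}$. By Theorem 4, the reduced state of processor $j$ has entropy $g(r_j)$ per copy. Project each processor onto its typical subspace. Each projection changes the state by $o(1)$ in norm, so their product does too. ∎

For the equicorrelated source of [2], $r_j^2=(N-1)\rho^2/(1+(N-2)\rho)$.

*Remarks:*

- For a scalar pair with $\cosh u=1/\rho$, the three measures of dependence have parallel forms:
$$I=\int_u^\infty\frac{\tanh z}{\sinh^2z}\,dz,\qquad C_Q=\int_u^\infty\frac{z}{\sinh^2z}\,dz,\qquad C=\int_u^\infty\frac{\sinh z}{\sinh^2z}\,dz .$$
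Since $\tanh z<z<\sinh z$, we have $I<C_Q<C$ whenever $0<\rho<1$.
- As $\rho\to0$, $C\sim\rho$ while $C_Q\sim\frac12\rho^2\log(1/\rho)$, so the advantage of entanglement is unbounded in ratio. As $\rho\to1$, $C-I\to\log2$ while $C_Q-I\to1-\log2$.
- For a classical generator, all matrices in Appendix B are diagonal. The proof then gives (5) with $|\gamma|$ in place of $\Theta$, and the integral evaluates to (2).
- The Gaussian converse uses only a coupling of $Q_n$ and $p^n$ with total mean squared error $o(n)$. By Talagrand's inequality [21], it therefore also holds under Wyner's criterion $\frac1nD(Q_n\|p^n)\to0$.

### C. A source for which block coding helps

Let $\mathcal X=\mathcal Y=\{0,1,2,3,4\}$ and

$$p_\epsilon(x,y)=\begin{cases}0,&x=y,\\ (1-\epsilon)/8,&\text{exactly one of }x,y\text{ is }0,\\ \epsilon/12,&\text{otherwise.}\end{cases}$$

**Theorem 5.** *As $\epsilon\to0$, the source $p_\epsilon$ satisfies*

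$$C_Q\le\log2+\epsilon\log\tfrac32,\qquad E_P(p_\epsilon)\ge\log2+\frac{\epsilon}{72}\log\frac1\epsilon-O(\epsilon).$$

*Consequently, for every sufficiently small $\epsilon>0$ there is an $n$ with $E_P(p_\epsilon^n)<nE_P(p_\epsilon)$.*

*Proof.* See Appendix E. ∎

The source is a mixture of three sources, each generated by one pair of qubits, that differ only on an event of probability $\epsilon$. Over long blocks, choosing among them costs $O(\epsilon)$ per letter. A single copy needs Schmidt weight of order $\epsilon$ outside the two leading directions, and this costs order $\epsilon\log(1/\epsilon)$.

## VI. Conclusion

We have solved Wyner's generation problem with a quantum common cause for nonsingular Gaussian sources, with any number of processors, and for the DSBS. In these cases no code improves on compressed copies of the state $\sqrt p$. Theorem 5 shows that $C_Q$ is not always equal to the one-copy quantity $E_P$.

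We have not obtained a formula for general finite sources. The first open case is a binary pair without symmetry, where Lemma 3 would have to be replaced by an entropic form of the norm compression inequality considered in [16]. We also leave open the strong converse, in which the total variation error is only bounded away from one.

## Appendix

### A. Proof of Proposition 1

(a) Let $\mathbf K$ be a unit-norm operator with finite entropy that generates $p$ exactly. Retain the singular directions of $\mathbf K^{\otimes n}$ whose index sequences are $\delta$-typical for the law $(\lambda_j)$. There are at most $e^{n(S(\mathbf K)+\delta)}$ of them, and they carry weight $1-o(1)$.

After normalization the state has changed by $o(1)$ in norm, so the output law has changed by $o(1)$ in total variation. Compressing the two measurements to the retained subspaces gives a generator. Hence $C_Q\le S(\mathbf K)$. Take $\mathbf K=\sqrt p$.

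(b) The limit exists by subadditivity. Applying the argument of (a) to blocks of length $n$ gives $C_Q\le\frac1nE_P(p^n)$.

Conversely, take generators with $M_n\le e^{nR}$ and $\|Q_n-p^n\|_{\rm TV}\to0$. Rescale each block in (3) to have squared norm $p^n(x^n,y^n)$, replacing a zero block by any block of that norm. The new matrix $\mathbf K'$ satisfies

$$\|\mathbf K-\mathbf K'\|_2^2=\sum\big(\sqrt{Q_n}-\sqrt{p^n}\big)^2\to0 .$$

Both matrices have $M_n|\mathcal X|^n$ rows. Fannes' inequality therefore gives $E_P(p^n)\le S(\mathbf K')\le nR+o(n)$.

(c) Choose exact generators $\mathbf K_w$ for $p_w$ with $S(\mathbf K_w)\le E_P(p_w)+\delta$. By Lemma 1 there are codebooks of rate $I(X,Y;W)+\delta$ for which the mixture approaches $p^n$ and all but a vanishing fraction of the codewords are typical.

For each typical $w^n$, compress $\bigotimes_i\mathbf K_{w_i}$ as in (a), at rate $\sum_wP(w)E_P(p_w)+O(\delta)$. Chebyshev's inequality makes the error $o(1)$ uniformly over these codewords. Serve the other codewords by any generator of dimension one. The direct sum of all these generators, with equal weights, has the required output law and rate. Let $\delta\to0$. ∎

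### B. Proof of Theorem 1

By restricting to the Schmidt supports, we may assume that $K$ is invertible. Put $s=1/t$. Observing $Z_t$ is equivalent to observing $(X,Y)+\sqrt sN$, whose value we denote by $(a,b)$.

Let $\varphi_s$ be the density of $\mathcal N(0,sI_k)$, and define

$$E(a)=\sum_x\varphi_s(a-x)E_x,\qquad F(b)=\sum_y\varphi_s(b-y)F_y .$$

These matrices are positive definite, integrate to $I$, and satisfy the heat equation $\partial_s=\frac12\Delta$.

*Step 1: the remaining entanglement.* For positive definite $E,F$ put

$$L=E^{1/2}KF^{1/2},\qquad q=\|L\|_2^2,\qquad \Phi(E,F)=q\,S(L).$$

Then $\Phi=q\log q-\operatorname{tr}(T\log T)$, both for $T=L^*L$ and for $T=LL^*$. The first choice of $T$ is linear in $E$, and the second is linear in $F$. So $\Phi$ is smooth, and it is concave and homogeneous of degree one in each argument separately.

Evaluated at $(E(a),F(b))$, the number $q$ is the density of the observation. Define

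$$\mathcal S(s)=\iint\Phi\big(E(a),F(b)\big)\,da\,db .$$

Jensen's inequality, applied in $b$ and then in $a$, gives

$$0\le\mathcal S(s)\le\Phi(I,I)=S(K).\tag{8}$$

*Step 2: derivatives of $\Phi$.* Write the singular value decomposition as $L=\sqrt q\sum_j\sigma_je_jf_j^*$, where $\sum_j\sigma_j^2=1$. Put $u_{jl}=\log(\sigma_j/\sigma_l)$.

Consider a Hermitian direction $\dot E=E^{1/2}HE^{1/2}$. Let $H_{jl}=e_j^*He_l$ and $\bar H=\sum_j\sigma_j^2H_{jj}$. In the basis $(f_j)$, the matrix $T=L^*L$ is diagonal with entries $t_j=q\sigma_j^2$. Its variation $\dot T=L^*HL$ has entries $q\sigma_j\sigma_lH_{jl}$, and $\dot q=q\bar H$.

The second derivative of $\operatorname{tr}(T\log T)$ in the direction $\dot T$ is

$$\sum_{j,l}\frac{\log t_j-\log t_l}{t_j-t_l}\,|\dot T_{jl}|^2,$$

where the quotient means $1/t_j$ when $t_j=t_l$ [22, Ch. V]. Since $\sigma_j^2-\sigma_l^2=2\sigma_j\sigma_l\sinh u_{jl}$, we obtain

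$$D_E\Phi[\dot E]=-q\sum_j\sigma_j^2\log(\sigma_j^2)\,H_{jj},\tag{9}$$

$$-D_E^2\Phi[\dot E,\dot E]=q\sum_{j,l}\sigma_j\sigma_l\frac{u_{jl}}{\sinh u_{jl}}\,\big|(H-\bar HI)_{jl}\big|^2.\tag{10}$$

In (10), the term $-\dot q^2/q$ has been absorbed by centering $H$. The same formulas hold for $F$, with matrix entries taken in the basis $(f_j)$.

*Step 3: differentiation in $s$.* The chain rule and the heat equation give

$$\Big(\partial_s-\tfrac12\Delta_a-\tfrac12\Delta_b\Big)\Phi=-\frac12\sum_{i=1}^k\Big(D_E^2\Phi[\partial_{a_i}E,\partial_{a_i}E]+D_F^2\Phi[\partial_{b_i}F,\partial_{b_i}F]\Big).\tag{11}$$

The outputs are bounded. So for $s$ in a compact subset of $(0,\infty)$, each derivative of $E$ appearing here has the form $E^{1/2}HE^{1/2}$ with $\|H\|_\infty$ bounded by a polynomial in $|a|$. The same holds for $F$.

By (9) and (10), $\Phi$ and the derivatives of $\Phi$ used in (11) are bounded by a polynomial times $q$, and $q$ has Gaussian decay. We may therefore differentiate $\mathcal S$ under the integral, and the Laplacian terms integrate to zero. Thus $\mathcal S'(s)$ is the integral of the right side of (11).

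*Step 4: the posterior law.* Fix $(a,b)$ and put

$$\tilde L=L/\sqrt q,\qquad \tilde E_x=\varphi_s(a-x)E^{-1/2}E_xE^{-1/2},\qquad \tilde F_y=\varphi_s(b-y)F^{-1/2}F_yF^{-1/2}.$$

These form a generator whose output law is

$$\operatorname{tr}(\tilde L^*\tilde E_x\tilde L\tilde F_y)=\varphi_s(a-x)\,\varphi_s(b-y)\,Q(x,y)/q .$$

This is the posterior law of $(X,Y)$. Fix $i$, let $\bar x_i,\bar y_i$ be the posterior means, and define

$$A=\sum_x(x_i-\bar x_i)\tilde E_x,\qquad B=\sum_y(y_i-\bar y_i)\tilde F_y .$$

For $\dot E=\partial_{a_i}E$ we have $H=s^{-1}\sum_x(x_i-a_i)\tilde E_x$, so $H-\bar HI=A/s$. Likewise $\partial_{b_i}F$ gives $B/s$.

Write $A_{jl}=e_j^*Ae_l$ and $B_{jl}=f_j^*Bf_l$, and set

$$\omega_{jl}=\tfrac12\sigma_j\sigma_l\big(|A_{jl}|^2+|B_{jl}|^2\big).$$

By (10), the $i$th term on the right side of (11) equals

$$\frac q{s^2}\sum_{j,l}\omega_{jl}\frac{u_{jl}}{\sinh u_{jl}}.\tag{12}$$

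The posterior covariance is $\operatorname{tr}(\tilde L^*A\tilde LB)=\sum_{j,l}\sigma_j\sigma_lA_{jl}B_{lj}$. Hence

$$\big|\operatorname{Cov}(X_i,Y_i|a,b)\big|\le\sum_{j,l}\omega_{jl}.\tag{13}$$

Next put $c_x=x_i-\bar x_i$. Expanding $\sum_x(A-c_xI)\tilde E_x(A-c_xI)\succeq0$ gives $A^2\preceq\sum_xc_x^2\tilde E_x$. Therefore

$$\operatorname{Var}(X_i|a,b)\ge\sum_{j,l}\sigma_j^2|A_{jl}|^2=\sum_{j,l}\sigma_j\sigma_l\cosh(u_{jl})\,|A_{jl}|^2,$$

where the equality uses $|A_{jl}|=|A_{lj}|$. Averaging this with the same bound for $Y_i$ yields

$$\sum_{j,l}\omega_{jl}\cosh u_{jl}\le\tfrac12\big[\operatorname{Var}(X_i|a,b)+\operatorname{Var}(Y_i|a,b)\big].\tag{14}$$

*Step 5: averaging.* Let $\mu_i$ be the measure $q\,\omega_{jl}\,da\,db$ on the tuples $(a,b,j,l)$, and let $\Omega$ be its total mass. By (13) and (14),

$$\Omega\ge|\gamma_i|,\qquad \int\cosh u\,d\mu_i\le v_i,$$

where $\gamma_i$ and $v_i$ are evaluated at $t=1/s$. If $\gamma_i\neq0$, the Cauchy–Schwarz inequality gives, for every $z$,

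$$\int\frac{d\mu_i}{\cosh u+\cosh z}\ge\frac{\Omega^2}{v_i+\Omega\cosh z}\ge\frac{\gamma_i^2}{v_i+|\gamma_i|\cosh z}.$$

Integrating over $z$ and using (4), we get $\int(u/\sinh u)\,d\mu_i\ge\Theta(\gamma_i,v_i)$. This also holds trivially when $\gamma_i=0$. With (12),

$$\mathcal S'(s)\ge s^{-2}\sum_i\Theta\big(\gamma_i(1/s),v_i(1/s)\big).$$

Integrate over $[s_0,s_1]$ and apply (8). Substituting $t=1/s$ and letting $s_0\to0$ and $s_1\to\infty$ proves (5). ∎

### C. Proof of Theorem 2

**Lemma 4.** *Suppose that $A+B$ and $A-B$ have the same singular values, that $\|A+B\|_2=1$, and that $\|B\|_2^2=b$. Then $\|A\|_2^2=1-b$ and*

$$S(A+B)\ge(1-b)S(A)+bS(B)+e(b)-\log2,$$

*where a term of weight zero is omitted.*

*Proof.* The parallelogram law gives $\|A\|_2^2=1-b$. The cases $b=0$ and $b=1$ hold with equality, so assume $0<b<1$.

Lemma 3 is an equality at $q=2$. Hence the right derivative of its left side at $q=2$ is at most that of its right side. The left side is $2\sum_j\lambda_j^{q/2}$, whose derivative is $-S(A+B)$.

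Put $\alpha=\|A\|_q$ and $\beta=\|B\|_q$. At $q=2$ we have $\alpha'=-\alpha S(A)/4$ and $\beta'=-\beta S(B)/4$, and also $(\alpha\pm\beta)^2=1\pm2\sqrt{b(1-b)}$. The derivative of the right side is therefore

$$\sum_\pm(\alpha\pm\beta)^2\log|\alpha\pm\beta|+4(\alpha\alpha'+\beta\beta')=\log2-e(b)-(1-b)S(A)-bS(B).$$

At $b=\frac12$ the term $|\alpha-\beta|^q$ is $O((q-2)^2)$, which agrees with the convention $0\log0=0$. Comparing the two derivatives proves the lemma. ∎

The function $e$ is convex. Indeed, with $c=|1-2a|=1/\cosh u$, one computes $de/dc=u/\sinh u$, which is nonnegative and increasing in $c$.

Let $U_i=X_i\oplus Y_i$, and take the block matrix (3). For $w\in\{0,1\}^i$, let $\mathbf K_w$ retain the blocks with $x^i\oplus y^i=w$ and set the others to zero. Then $\|\mathbf K_w\|_2^2=\Pr(U^i=w)$.

For $w$ of length $i-1$,

$$\mathbf K_{w0}+\mathbf K_{w1}=\mathbf K_w,\qquad \mathbf K_{w0}-\mathbf K_{w1}=D_i\mathbf K_wD_i,$$

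where $D_i$ is the unitary that multiplies block $x^n$ by $(-1)^{x_i}$. So Lemma 4 applies to every nonzero $\mathbf K_w$ after normalization. Applying it for $i=1,\dots,n$ gives

$$S(K)\ge\mathbb E\,S(\mathbf K_{U^n})+\sum_{i=1}^n\mathbb E\,e\big(\Pr(U_i=1|U^{i-1})\big)-n\log2 .$$

By convexity, the sum is at least $n\,e(\bar a)$.

For $w$ of length $n$, the matrix $\mathbf K_w$ has at most one nonzero block in each block row and each block column. Its singular values are those of its blocks, so $S(\mathbf K_w)\ge H(X^n|U^n=w)$. Finally,

$$H(X^n|U^n)=H(X^n,Y^n)-H(U^n)\ge H(X^n,Y^n)-n\,h(\bar a).$$

This proves (6). ∎

### D. Proof of Theorem 4

Translations and invertible linear maps on either side change neither $C_Q$ nor $S(\sqrt p)$. The same is true of independent coordinates that one processor generates locally. We may thus assume that the source consists of $d$ independent pairs with zero means, unit variances and correlations $\rho_j\in[0,1)$.

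*Achievability.* Consider one pair with $\rho=1/\cosh u>0$, and put $\theta=e^{-u}$. For the orthonormal Hermite functions $\psi_m$, Mehler's formula states

$$\sum_{m\ge0}\theta^m\psi_m(x)\psi_m(y)=\frac1{\sqrt{\pi(1-\theta^2)}}\exp\Big(-\frac{(1+\theta^2)(x^2+y^2)-4\theta xy}{2(1-\theta^2)}\Big).$$

Since $2\theta/(1+\theta^2)=\rho$, this kernel is proportional to $\sqrt p$ after a rescaling of $x$ and $y$. The squared singular values of $\sqrt p$ are therefore $(1-e^{-2u})e^{-2um}$, for $m\ge0$. Their entropy is $u\coth u-\log(2\sinh u)=g(\rho)$.

Entropies add over independent pairs. So $S(\sqrt p)=\sum_jg(\rho_j)$, and Proposition 1(a) gives the upper bound.

*Converse, Step 1: finite outputs.* Suppose $\epsilon_n=\|Q_n-p^n\|_{\rm TV}\to0$. Choose $c_n\to\infty$ with $c_n^2\epsilon_n\to0$. Let each processor round every output coordinate to a nearest point of $c_n^{-1}\mathbb Z\cap[-c_n,c_n]$. This does not change $K$.

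Call the rounded output $\xi\in\mathbb R^{2nd}$. Couple the original output with $\xi^*\sim p^n$ so that the two differ with probability $\epsilon_n$. Comparing $\xi$ with the rounded version of $\xi^*$ gives

$$\mathbb E|\xi-\xi^*|^2\le16\,nd\,c_n^2\epsilon_n+o(n)=o(n).\tag{15}$$

*Step 2: convergence of the estimation errors.* Use the orthonormal coordinates $\xi_{ij\pm}=(X_{ij}\pm Y_{ij})/\sqrt2$, where $i\le n$ and $j\le d$. Under $p^n$ they are independent, with variances $1\pm\rho_j$. By (15),

$$\frac1n\sum_i\mathbb E\,\xi_{ij\pm}^2\to1\pm\rho_j.\tag{16}$$

Let $Z_t=\sqrt t\,\xi+N$ and $Z_t^*=\sqrt t\,\xi^*+N$. Define

$$V_{j\pm}^{(n)}(t)=\frac1n\sum_i\mathbb E\operatorname{Var}(\xi_{ij\pm}|Z_t),\qquad V_{j\pm}(t)=\frac{1\pm\rho_j}{1+t(1\pm\rho_j)}.$$

We claim that $V_{j\pm}^{(n)}(t)\to V_{j\pm}(t)$ for every $t>0$.

The linear estimator that is optimal under $p^n$, together with (16), gives

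$$\limsup_nV_{j\pm}^{(n)}(t)\le V_{j\pm}(t).\tag{17}$$

Convexity of divergence and (15) give $D(P_{Z_t}\|P_{Z_t^*})\le\frac t2\mathbb E|\xi-\xi^*|^2=o(n)$. Let $f_t$ be the density of $Z_t^*$. The differential entropy of $Z_t$ equals $-D(P_{Z_t}\|P_{Z_t^*})-\mathbb E\log f_t(Z_t)$. Since $\log f_t$ is quadratic, (16) implies

$$\frac1nI(\xi;Z_t)\to\frac12\sum_{j,\pm}\log\big(1+t(1\pm\rho_j)\big).$$

The functions on the left are concave in $t$, and the limit is differentiable. Their derivatives therefore converge as well. By Lemma 2,

$$\sum_{j,\pm}V_{j\pm}^{(n)}(t)\to\sum_{j,\pm}V_{j\pm}(t).$$

Together with (17), this proves the claim.

*Step 3: evaluation of the bound.* For the $j$th pair, the averages over $i$ of the quantities $\gamma$ and $v$ in Theorem 1 are

$$\tfrac12\big(V_{j+}^{(n)}-V_{j-}^{(n)}\big)\quad\text{and}\quad\tfrac12\big(V_{j+}^{(n)}+V_{j-}^{(n)}\big).$$

Theorem 1, the convexity and continuity of $\Theta$, and Fatou's lemma give

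$$\liminf_n\frac1n\log M_n\ge\sum_j\int_0^\infty\Theta\Big(\frac{V_{j+}-V_{j-}}2,\frac{V_{j+}+V_{j-}}2\Big)dt .$$

A term with $\rho_j=0$ vanishes. Fix a term with $\rho=\rho_j>0$, and call the two arguments of $\Theta$ $\gamma(t)$ and $v(t)$. Direct calculation gives

$$c(t):=\frac{v(t)}{\gamma(t)}=\frac{1+t(1-\rho^2)}\rho,\qquad \gamma(t)=\frac{c'(t)}{c(t)^2-1}.$$

Substitute $c=\cosh z$. Then $\gamma\,dt=dz/\sinh z$ and $\Theta=\gamma z/\sinh z$. The integral becomes

$$\int_{\operatorname{arcosh}(1/\rho)}^\infty\frac{z}{\sinh^2z}\,dz=g(\rho),$$

which completes the converse. ∎

### E. Proof of Theorem 5

*Upper bound on $C_Q$.* Let $W$ be uniform on the three partitions of $\{1,2,3,4\}$ into two pairs. For a partition $w$, let $s_w\in\mathbb R^5$ equal $+1$ on one pair, $-1$ on the other, and $0$ at the letter $0$. Let $\delta_0$ and $\mathbf 1$ be the indicator vectors of $\{0\}$ and $\{1,2,3,4\}$.

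With $\alpha=\sqrt{(1-\epsilon)/8}$ and $\beta=\sqrt{\epsilon/32}$, define

$$K_w=(\alpha\delta_0+\beta s_w)\mathbf 1^{\mathsf T}+\mathbf 1(\alpha\delta_0-\beta s_w)^{\mathsf T},\qquad p_w(x,y)=K_w(x,y)^2 .$$

The law $p_w$ agrees with $p_\epsilon$ in row $0$ and column $0$. It puts mass $\epsilon/8$ on each of the eight ordered pairs separated by $w$.

Each ordered pair of distinct nonzero letters is separated by exactly two of the three partitions. Hence $p_\epsilon=\frac13\sum_wp_w$ and $I(X,Y;W)=\epsilon\log\frac32$. Since $K_w$ has rank at most two, $E_P(p_w)\le\log2$. Proposition 1(c) gives the first inequality.

*Lower bound on $E_P$.* Let $\epsilon\le\frac12$, and let $\mathbf K$ be any block matrix with $\|\mathbf K_{xy}\|_2^2=p_\epsilon(x,y)$. Write its squared singular values as $\lambda_1\ge\lambda_2\ge\cdots$, and put $\tau=1-\lambda_1-\lambda_2$.

First we bound $\lambda_1$. The blocks in row $0$ and column $0$ form a direct sum of two matrices, each with squared Frobenius norm $(1-\epsilon)/2$. The remaining blocks have total squared norm $\epsilon$. Thus $\sqrt{\lambda_1}\le\sqrt{(1-\epsilon)/2}+\sqrt\epsilon$, and

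$$\lambda_1\le\tfrac12+2\sqrt\epsilon.\tag{18}$$

Next we bound $\tau$. Let $\mathbf L=UV^*$ be a best rank-two approximation of $\mathbf K$, where $U$ and $V$ have two columns. Then $\|\mathbf K-\mathbf L\|_2^2=\tau$. With $U_x$ and $V_y$ denoting the block rows of $U$ and $V$, put

$$r(x,y)=\|\mathbf L_{xy}\|_2^2=\operatorname{tr}(U_x^*U_x\,V_y^*V_y).$$

The Hermitian $2\times2$ matrices form a real space of dimension four, so the $5\times5$ matrix $r$ is singular. The triangle inequality in each block gives $\sum_{x,y}(\sqrt r-\sqrt{p_\epsilon})^2\le\tau$.

Choose positive numbers $d_1=\dots=d_4$ and $d_0$ with $d_1^2=12/\epsilon$ and $d_0d_1=8/(1-\epsilon)$. Then $d_0\le d_1$. The matrix $[d_xd_yp_\epsilon(x,y)]$ equals $J-I$, where $J$ is the all-ones matrix.

The matrix $\tilde r=[d_xd_yr(x,y)]$ is singular. Its entrywise square root is within Frobenius distance $\eta=\sqrt{12\tau/\epsilon}$ of $J-I$. Hence

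$$\|\tilde r-(J-I)\|_2\le\eta(2+\eta).$$

The least singular value of $J-I$ is $1$, so $\eta(2+\eta)\ge1$. This gives $\eta^2\ge(\sqrt2-1)^2>\frac16$, and therefore

$$\tau\ge\epsilon/72.\tag{19}$$

For small $\epsilon$, (18) and (19) show that $(\lambda_j)$ is majorized by

$$\Big(\tfrac12+2\sqrt\epsilon,\ \ \tfrac12-2\sqrt\epsilon-\tfrac\epsilon{72},\ \ \tfrac\epsilon{72},\ 0,\ \dots\Big).$$

Entropy is Schur concave, and $h(\frac12+x)=\log2-O(x^2)$. Hence

$$S(\mathbf K)\ge h\Big(\frac\epsilon{72}\Big)+\Big(1-\frac\epsilon{72}\Big)\,h\Big(\frac{\frac12+2\sqrt\epsilon}{1-\epsilon/72}\Big)\ge\log2+\frac\epsilon{72}\log\frac1\epsilon-O(\epsilon).$$

The implied constant does not depend on $\mathbf K$ or on its size, so the second inequality of the theorem follows. For small $\epsilon$ we get $C_Q<E_P(p_\epsilon)$, and Proposition 1(b) gives the last assertion. ∎
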